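\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
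\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fz}{\mathfrak z}

\title[Gaiotto loci and the theta divisor]{Gaiotto Loci and the Theta Divisor for $\Sp_{2n}(\C)\times\SO_m(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14D20, 14D23, 53D30}
\keywords{Higgs bundles, Gaiotto loci, dual pairs, Lagrangian correspondences, theta divisors}

\begin{document}

\begin{abstract}
A symplectic representation of a complex semisimple group $G$ determines an isotropic subvariety of the moduli space of $G$-Higgs bundles, its Gaiotto locus. Branco proved that for the standard representation of $\Sp_{2n}(\C)$ this locus is irreducible and Lagrangian, and is the conormal variety of the theta divisor. We prove the same for the representation $\C^{2n}\otimes\C^m$ of every semisimple group $\Sp_{2n}(\C)\times\SO_m(\C)$, on every curve of genus at least two and in every topological type. Branco's case is $m=1$. We also disprove the expectation that the Gaiotto locus of a linear representation is always Lagrangian, with an explicit example for $\SO_3(\C)$ in genus two.
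\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a smooth projective complex curve $\Sigma$ of genus $g\geq2$ and a square root $K^{1/2}$ of its canonical bundle. For a connected complex semisimple group $G$ and $d\in\pi_1(G)$, write $\cU^d(G)\subset\cM^d(G)$ for the moduli spaces of semistable $G$-bundles and $G$-Higgs bundles of type $d$. Let $\V$ be a symplectic representation of $G$, with moment map $\mu:\V\to\mathfrak g^*\cong\mathfrak g$. A \emph{spinor} on a $G$-bundle $P$ is a section
\[
\psi\in H^0(\Sigma,P(\V)\otimes K^{1/2}),
\]
and $\mu(\psi)$ is then a Higgs field on $P$. The \emph{Gaiotto locus} $\cG^d\subset\cM^d(G)$ is the closure of the set of stable Higgs bundles $(P,\mu(\psi))$ with $\psi\neq0$.

Gaiotto \cite{Gai} proposed these loci as Lagrangian supports of branes. Hitchin \cite{Hit} observed that the formal argument only yields isotropy, and he verified the Lagrangian property in examples for $\SL_2(\C)$. Ginzburg and Rozenblyum \cite{GR} gave the map $(P,\psi)\mapsto(P,\mu(\psi))$ a derived Lagrangian structure; see also \cite{Li}. For the image of the map this again gives isotropy, but neither its dimension nor its components.

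The closest earlier work is that of Branco \cite{Bra}. He gave a conditional Lagrangian criterion in terms of a Petri map, and he determined $\cG^d$ for the standard representation of $\Sp_{2n}(\C)$, $n\geq2$. In that case the locus is a single irreducible component of the nilpotent cone. He describes it both as a Bia\l ynicki--Birula closure and as the conormal variety of the theta divisor.

The standard representation is the case $m=1$ of the family
\[
G=\Sp_{2n}(\C)\times\SO_m(\C),\qquad \V=\C^{2n}\otimes\C^m .
\]
We treat the whole family, leaving out only $m=2$, where $G$ is not semisimple. Put
\[
\Theta=\{(V,W)\in\cU^d(G)\mid H^0(\Sigma,V\otimes W\otimes K^{1/2})\neq0\}.
\]

\medskip
\noindent\textbf{Main theorem (Theorem~\ref{thm:main}).}
\emph{Let $n,m\geq1$ with $m\neq2$. For every $\Sigma$, $K^{1/2}$ and $d$, the Gaiotto locus of $\C^{2n}\otimes\C^m$ is an irreducible Lagrangian subvariety
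\[
\cG^d\subset\cM(\Sp_{2n}(\C))\times\cM^d(\SO_m(\C)).
\]
The locus $\Theta$ is an irreducible divisor, and $\cG^d$ is the closure of the conormal bundle to a dense open subset of $\Theta$. Moreover, $\cG^d$ maps properly onto the second factor if $m\leq2n+1$, and onto the first if $m\geq2n+1$.}
\medskip

For $m=1$ the Higgs field is nilpotent and determines the spinor up to sign. Neither property holds for $m\geq3$: arbitrarily singular spectral curves occur, and so do nonzero spinors with $\mu(\psi)=0$. The problem is to exclude components supported over such degenerate data. We regard $\psi$ as a map $V\otimes K^{-1/2}\to W$ and forget it in stages, keeping first its image, then the saturation of the image, and finally a characteristic polynomial. We bound the dimension lost at each stage. The sum of the bounds never exceeds the expected dimension, and the cases of equality determine the general point of each component. Irreducibility then follows by regluing bundles, as in Branco's use of Beauville--Laszlo modifications for $m=1$.

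It is natural to ask whether the Lagrangian property holds for every symplectic representation, as expected in \cite{Gai,Hit}. It does not.

\medskip
\noindent\textbf{Theorem (Theorem~\ref{thm:counter}).}
\emph{Let $\W$ be the five-dimensional irreducible representation of $\SO_3(\C)$. On every smooth genus two curve $y^2=f(x)(f(x)+1)$, with $f$ cubic, there is a theta characteristic for which the Gaiotto locus of $\W\oplus\W^*$ with $w_2\neq0$ has a two-dimensional irreducible component. The ambient moduli space has dimension six.}
\medskip

This example uses a special curve and a reducible representation. We do not know whether the Lagrangian property can fail on a general curve, or for an irreducible representation.

Section~\ref{sec:pairs} attaches numerical invariants to a spinor. Section~\ref{sec:reconstruction} studies bundles with a prescribed subbundle, and Section~\ref{sec:estimates} contains the dimension estimates. The main theorem is proved in Section~\ref{sec:main}. The counterexample, in Section~\ref{sec:counter}, can be read independently.

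\section{Orthosymplectic pairs}\label{sec:pairs}

In Sections~\ref{sec:pairs}--\ref{sec:main} we take $G=\Sp_{2n}(\C)\times\SO_m(\C)$ with $m\neq2$, and $\V=\C^{2n}\otimes\C^m$. A $G$-bundle consists of a symplectic bundle $(V,\omega)$ and an oriented orthogonal bundle $(W,q)$. Its type is $d=w_2(W)$. Set
\[
N_V=\tbinom{2n+1}2(g-1),\qquad N_W=\tbinom m2(g-1),\qquad N=N_V+N_W=\dim\Bun_G .
\]
Dimensions of families are dimensions of stacks. We use two standard facts about a connected semisimple group $H$. The stack of $H$-Higgs bundles of a fixed type is irreducible of dimension $2(g-1)\dim H$, and its Hitchin fibres have dimension $(g-1)\dim H$ \cite[Sections 1.1, 2.1 and 2.2]{BD}. The Hitchin map on the moduli space is proper \cite{Fal}.

We write a spinor and its transpose as
\[
\psi:V\otimes K^{-1/2}\to W,\qquad \psi^t:W\to V\otimes K^{1/2}.
\]
The invariant form on $\mathfrak g$ is normalized so that $\mu(\psi)$ has components $\Phi_V=\psi^t\psi$ and $\Phi_W=\psi\psi^t$. Other choices only rescale the Higgs field on the simple factors. We have
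\begin{equation}\label{eq:charpoly}
x^m\det(x-\Phi_V)=x^{2n}\det(x-\Phi_W).
\end{equation}

Let $\fP$ be the stack of pairs $(P,\psi)=(V,W,\psi)$ of type $d$ such that $\psi\neq0$ and $(P,\mu(\psi))$ is semistable. The latter condition says that all $\Phi_V$-invariant subsheaves of $V$ and all $\Phi_W$-invariant subsheaves of $W$ have degree at most zero.

\begin{lem}\label{lem:lower}
Every irreducible component of $\fP$ has dimension at least $N$. The locus of bundles with a nonzero spinor is locally defined in $\Bun_G$ by one equation. At a bundle whose space of spinors is a line $\C\psi$, the differential of this equation is a nonzero constant times $\mu(\psi)$.
\end{lem}

\begin{proof}
Since $\chi(P(\V)\otimes K^{1/2})=0$, the cohomology of this bundle is computed, locally on $\Bun_G$, by a map $\partial:\mathcal E^0\to\mathcal E^1$ of vector bundles of equal rank. The stack of pairs is cut out in the total space of $\mathcal E^0$ by the $\rk\mathcal E^1$ equations $\partial\psi=0$. This gives the bound, and the required equation is $\det\partial=0$. Where $\partial$ has corank one, the derivative of $\det\partial$ along $\xi\in H^1(\Ad P)$ is, up to a unit, the map $H^0\to H^1$ given by cup product with $\xi$. By Serre duality this is $\langle\xi\psi,\psi\rangle=2\langle\xi,\mu(\psi)\rangle$, as in \cite[Proposition 1]{Hit}.
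\end{proof}

\subsection*{The invariants of a pair}

Let $(V,W,\psi)\in\fP$. Let $F\subset W$ be the image sheaf of $\psi$, let $\overline F$ be its saturation, and let $I\subset\overline F$ be the saturated image of $\Phi_W:W\otimes K^{-1}\to W$. Then $I$ has even rank and $\ker\Phi_W=I^\perp$. Put
\[
F_1=F\cap I,\qquad A=\overline F^{\perp}=\ker\psi^t,\qquad X=I^\perp/A,
\]
and define
\begin{gather*}
r=\rk F,\qquad 2k=\rk I,\qquad c=r-2k=\rk X,\qquad t=2n-r-c,\\
\alpha=-\deg\overline F=-\deg A,\qquad \delta=-\deg I,\\
\ell=\operatorname{length}(\overline F/F),\qquad \ell_1=\operatorname{length}(I/F_1),\qquad \ell_0=\ell-\ell_1 .
\end{gather*}

Under $\so(W)=\Lambda^2W$, the field $\Phi_W$ is a generically nondegenerate section of $\Lambda^2I\otimes K$. The divisor $E$ of its Pfaffian has degree
\[
e=2k(g-1)-\delta .
\]
At a point $p$ with local coordinate $z$, this section has elementary divisors $z^{\lambda_1(p)},\dots,z^{\lambda_k(p)}$, each occurring twice, where $\lambda_1(p)\geq\dots\geq\lambda_k(p)\geq0$. For a partition $\lambda$ write $\nu(\lambda)=\sum_j(j-1)\lambda_j$. Set
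\[
E_i=\sum_p\bigl(\lambda_{k-i+1}(p)+\dots+\lambda_k(p)\bigr)\,p,\qquad
\nu=\sum_p\nu(\lambda(p))=\sum_{i=1}^{k-1}\deg E_i ,
\]
so that $E_k=E$. Finally, write
\[
a=\det(x-\Phi_W)=x^m+a_1x^{m-2}+\dots+a_kx^{m-2k},\qquad a_i\in H^0(K^{2i}).
\]

\begin{lem}\label{lem:invariants}\hfill
\begin{enumerate}[(a)]
\item The field $\Phi_W$ is a section of $\Lambda^2F_1\otimes K$, and as such it has corank at most $t$ at every point. In particular $t\geq0$, the sheaf $I/F_1$ is supported on $E$, and $\ell_1\leq e$, with equality if $t=0$.
\item All subsheaves of $A$ and of $X\otimes K^{-1/2}$ have degree at most zero, and $\alpha,\delta\geq0$.
\item The section $a_i$ vanishes on $2E_i$. For $k\geq1$, we have $a_k\neq0$ if and only if $q|_I$ is generically nondegenerate. In that case $\operatorname{div}a_k=2E+R$, where $R$ is the discriminant divisor of $q|_I$, of degree $2\delta$.
\end{enumerate}
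\end{lem}

\begin{proof}
(a) Dualizing the surjection $V\to F\otimes K^{1/2}$ makes $F^*\otimes K^{-1/2}$ a subbundle of $V$. The restriction of $\omega$ to it is a section of $\Lambda^2F\otimes K$, equal to $\Phi_W$ up to a fixed sign. Its corank at any point is at most the codimension $2n-r$ of the subbundle. It lies in $\Lambda^2F_1\otimes K$ generically, and hence everywhere, because $F_1$ is saturated in $F$. Its corank on $F_1$ is therefore at most $2n-r-c=t$. The remaining assertions follow by comparing its Pfaffians on $F_1$ and on $I$.

(b) The field $\Phi_W$ kills $A$ and preserves $I$. The map $\psi^t$ embeds $X\otimes K^{-1/2}$ in $V$, with image killed by $\psi$ and hence by $\Phi_V$. Now apply semistability.

(c) By the Cauchy--Binet formula, $a_i$ is locally a combination of the minors of size $2i$ of the skew matrix of $\Phi_W$ on $I$. For $i=k$ it is the squared Pfaffian times the discriminant of $q|_I$.
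\end{proof}

\section{Reconstruction from a subbundle}\label{sec:reconstruction}

Let $S$ be a vector bundle with a possibly degenerate alternating form. Denote by $\fR_{\Sp}(S)$ the stack of symplectic bundles $V$ of rank $2n$ equipped with an isometric embedding of $S$ as a subbundle. For a bundle $S$ with a symmetric form, define $\fR_{\SO}(S)$ in the same way, using oriented orthogonal bundles of rank $m$.

\begin{lem}\label{lem:sp}
Put $b=2n-\rk S$. If $\fR_{\Sp}(S)$ is nonempty, then it is smooth and irreducible, of dimension
\[
\tbinom{b+1}2(g-1)-(b+1)\deg S .
\]
\end{lem}

\begin{proof}
Any map $f:S\to V$ with $\omega(fs,s')+\omega(s,fs')=0$ extends locally to a section of $\mathfrak{sp}(V)$, as one sees by choosing a local complement to $S$. Hence infinitesimal deformations of $S\subset V$ are locally trivial. They are governed by the sheaf $\Sym^2S^\perp$ of sections of $\mathfrak{sp}(V)$ which kill $S$. On a curve they are unobstructed, so the stack is smooth of dimension $-\chi(\Sym^2S^\perp)$. Since $\deg S^\perp=\deg S$, this is the stated number.

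It remains to connect two points $V$ and $V'$. Witt's extension theorem gives an isometry between them over $\C(\Sigma)$ which is the identity on $S$. Applied at a point $p$, and combined with the local triviality above, it also gives such an isometry over the formal disc at $p$. Thus $V'$ is obtained by regluing $V$, at finitely many points, by symplectic transformations over $\C((z))$ which fix $S$ pointwise.

The group of these transformations is a semidirect product of a symplectic group and a unipotent group. Each of them is therefore a product of elements $\exp\xi$, with $\xi$ nilpotent and $\xi S=0$. Replace every $\xi$ by $u\xi$, where $u\in\mathbb A^1$. Beauville--Laszlo gluing \cite{BL} gives a family in $\fR_{\Sp}(S)$ joining $V$ to $V'$.
\end{proof}

The orthogonal version uses Kneser's neighbouring lattices \cite{Kne}.

\begin{lem}\label{lem:so}
Suppose $b=m-\rk S\geq1$. Then $\fR_{\SO}(S)$ is empty or smooth of dimension
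\[
\tbinom b2(g-1)-(b-1)\deg S .
\]
If $b\geq2$ and the discriminant of $S$ vanishes on a nonempty reduced divisor $D$, then $\fR_{\SO}(S)$ has at most one component for each value of $w_2$.
\end{lem}

\begin{proof}
The first statement is proved as before, with $\Lambda^2S^\perp$ in place of $\Sym^2S^\perp$.

For $W\in\fR_{\SO}(S)$ put $Q=S^\perp$. Its discriminant divisor is also $D$, and $W=S\oplus Q$ outside $D$. Take $p\notin D$ and an isotropic line $l\subset Q|_p$. Over the formal disc at $p$, choose a hyperbolic pair $v,v'$ in $Q$ with $v(p)\in l$, and replace it by $z^{-1}v,zv'$. The result is a point of $\fR_{\SO}(S)$ which depends only on $(p,l)$. We call this operation a \emph{step}.

A step changes $w_2$, because the corresponding cocharacter generates $\pi_1(\SO_m(\C))$, and it can be undone by another step. The variety of pairs $(p,l)$ is smooth and irreducible. For $b\geq3$ it is a bundle of connected quadrics over $\Sigma\setminus D$, and for $b=2$ it is an open subset of a double cover of $\Sigma$ branched along $D$. Consequently, performing a step defines an involution on the set of components of $\fR_{\SO}(S)$. It now suffices to join any two points $W,W'$ by a chain of steps.

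Oriented orthogonal bundles on $\Sigma$ are generically trivial. As in Lemma~\ref{lem:sp}, we obtain isometries $W\to W'$ fixing $S$ over $\C(\Sigma)$ and over the formal discs at the points of $D$. Since $b\geq2$, every fibre of $Q$ has a nonisotropic vector. After composing with reflections, we may therefore assume that these isometries preserve orientation.

At each $p\in D$ the generic and the local isometry differ by an element of $\SO(Q\otimes\C((z)))$. Write these elements as products of the same even number of reflections, and approximate the reflection vectors simultaneously by rational sections of $Q$. This corrects the generic isometry to one which is an isomorphism near $D$. At the remaining points, $Q$ and $Q'$ are unimodular lattices in one quadratic space. By the Cartan decomposition, $Q'$ is obtained there by replacing mutually orthogonal hyperbolic pairs $v_i,v_i'$ of $Q$ by $z^{-n_i}v_i,z^{n_i}v_i'$. This is a chain of steps.
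\end{proof}

\section{Dimension estimates}\label{sec:estimates}

Fix an irreducible component of $\fP$ with its reduced structure. Let $\fS$ be a dense open substack on which the sheaves under consideration form flat families with constant numerical invariants. We shrink $\fS$ whenever necessary. We estimate the fibres of the three maps
\begin{equation}\label{eq:chain}
(V,W,\psi)\longmapsto(W,\Phi_W,F)\longmapsto(W,\Phi_W,\overline F)\longmapsto a,
\end{equation}
and then the dimension of the final image $a(\fS)$.

A fibre of the first map lies in $\fR_{\Sp}(F^*\otimes K^{-1/2})$. We have $\deg(F^*\otimes K^{-1/2})=\alpha+\ell-r(g-1)$ and $2n-r=c+t$. By Lemma~\ref{lem:sp}, the fibre has dimension at most
\begin{equation}\label{eq:first}
N_V-\tbinom r2(g-1)-(c+t+1)(\alpha+\ell).
\end{equation}

\subsection{The image of the spinor}

\begin{lem}\label{lem:lattice}
Let $M$ be a $\C[[z]]$-lattice with an integral alternating form whose elementary divisors are $z^{\lambda_1},\dots,z^{\lambda_k}$, each occurring twice. Consider the lattices $M'\supset M$ of colength $l$ on which the form is integral and has corank at most $t$ modulo $z$. They form a variety of dimension at most $\nu(\lambda)+(t+1)l$.
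\end{lem}

\begin{proof}
Call the form $\beta$, and write $M=M_1\oplus M_2$ with both summands isotropic. For a lattice in $M_2[z^{-1}]$, let ${}^\vee$ denote the $\beta$-dual lattice in $M_1[z^{-1}]$. Then the module $M_2^\vee/M_1$ has type $\lambda$. Given $M'$, put $M_1'=M'\cap M_1[z^{-1}]$, and let $M_2'$ be the projection of $M'$ to $M_2[z^{-1}]$. Integrality gives
\[
M_1\subset M_1'\subset(M_2')^\vee\subset M_2^\vee .
\]
Fix the type $\kappa$ of $L=M_2'/M_2$. It is also the type of $M_2^\vee/(M_2')^\vee$, and $|\kappa|\leq l$.

The composition series of a module of type $\lambda$ form a Springer fibre, of dimension $\nu(\lambda)$ \cite{Spa}. The chain above can be refined to a composition series with at least $\nu(\kappa)$ parameters. Hence $(M_1',M_2')$ depends on at most $\nu(\lambda)-\nu(\kappa)$ parameters.

Given $(M_1',M_2')$, the lattice $M'$ is the graph of a homomorphism $\gamma:L\to M_1[z^{-1}]/M_1'$. Integrality says that
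\[
(x,y)\longmapsto\beta(\gamma x,y)\in\C((z))/\C[[z]]
\]
is a symmetric form on $M_2'$, which therefore descends to $L$. Such forms make up a vector space of dimension $\operatorname{length}\Sym^2L=|\kappa|+\nu(\kappa)$. The maps $\gamma$ giving the zero form lie in $\Hom(L,(M_2')^\vee/M_1')$. The target of these maps has at most $t$ cyclic summands, since the kernel of $M_1'/zM_1'\to(M_2'/zM_2')^*$ lies in the radical of $M'/zM'$. So this Hom space has dimension at most $t|\kappa|$. Adding the three contributions proves the lemma.
\end{proof}

\begin{lem}\label{lem:second}
The fibres of the second map in \eqref{eq:chain} have dimension at most $c\ell+(t+1)\ell_1+\nu$. If $E$ is reduced, they have dimension at most $c\ell+\ell_1$.
\end{lem}

\begin{proof}
The sheaf $F_0=F/F_1$ has colength $\ell_0$ in the rank $c$ bundle $\overline F/I$, so it depends on $c\ell_0$ parameters. For fixed $F_0$ and $F_1$, the possible $F$ form a torsor under $\Hom(F_0,I/F_1)$, of dimension $c\ell_1$.

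To count the sheaves $F_1$, apply Lemma~\ref{lem:lattice} to $I^*\subset F_1^*$ at each point of $E$. Its hypotheses hold by Lemma~\ref{lem:invariants}(a), and we get at most $\nu+(t+1)\ell_1$ parameters. At a simple point of $E$, the proper integral overlattices of $I^*$ correspond to the lines in its two-dimensional discriminant module. So if $E$ is reduced, $F_1$ depends on $\ell_1$ parameters.
\end{proof}

\subsection{Subbundles of the kernel}

Specifying $\overline F$ is the same as specifying $A\subset\ker\Phi_W$. Consider, more generally, an orthogonal Higgs bundle $(W,\Phi)$ of any rank, not necessarily oriented, and a subbundle $A\subset\ker\Phi$. Let $\fz\subset\so(W)$ be the sheaf of sections commuting with $\Phi$. It preserves $\ker\Phi$. Define
\[
U\subset\mathcal Hom(A,\ker\Phi/A)
\]
to be the saturation of the image of $\fz$. The next lemma refines the familiar bound for a Hitchin fibre by isotropy; compare \cite{Gin}.

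\begin{lem}\label{lem:third}
Let $\fX$ be an irreducible reduced locally closed substack of the stack of triples $(W,\Phi,A)$ on which the characteristic polynomial of $\Phi$ is constant. Then, with $U$ taken at a general point,
\[
\dim\fX\leq\tbinom{\rk W}2(g-1)+\chi(U).
\]
\end{lem}

\begin{proof}
The deformation complexes of $(W,\Phi)$ and $(W,\Phi,A)$ are
\[
C:\ \so(W)\to\so(W)\otimes K,\qquad
C_A:\ \so(W)\to(\so(W)\otimes K)\oplus\mathcal Hom(A,W/A).
\]
We write their \v Cech $1$-cocycles as $(s_{ij},\phi_i)$ and $(s_{ij},\phi_i,u_i)$. By Serre duality, $\HH^1(C)$ is a symplectic vector space of dimension $2\tbinom{\rk W}2(g-1)+2h^0(C)$. Its form is given by the cocycle $\tr(s_{ij}\phi_j')-\tr(s_{ij}'\phi_i)$ \cite{BR}. Let $T\subset\HH^1(C_A)$ be the tangent space of $\fX$ at a general point, and let $T'$ be its image in $\HH^1(C)$. Then $\dim\fX=\dim T-h^0(C_A)$.

\emph{Step 1: classes in $T$ are trivial at the generic point of $\Sigma$.}
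We claim that over an algebraically closed field of characteristic zero, the orthogonal group has finitely many orbits on pairs $(\Phi,A)$ with a given characteristic polynomial. There are finitely many conjugacy classes of $\Phi$. An $\mathfrak{sl}_2$-triple decomposes the generalized kernel of $\Phi$ as $\bigoplus_jB_j\otimes S_j$, where $S_j$ is irreducible of dimension $j$ and $B_j$ is orthogonal or symplectic. Thus $\ker\Phi=\bigoplus_jB_j$.

For $i<j$ let $\iota:S_i\to S_j$ be a $\Phi$-linear embedding. Any map $f:B_i\to B_j$ is induced on $\ker\Phi$ by the element $f\otimes\iota-(f\otimes\iota)^t$, which is skew and commutes with $\Phi$. Using the unipotent group so obtained, we can move $A$ to a graded subspace of $\bigoplus_jB_j$. The centralizer of $\Phi$ also contains the isometry group of each $B_j$, so the claim follows from Witt's theorem.

Apply the claim over the algebraic closure of $\C(\Sigma)$. Near a general point of $\fX$, the generic fibres of the triples lie in one orbit. So for any cocycle $(s_{ij},\phi_i,u_i)$ with class in $T$, each $(\phi_i,u_i)$ is the image of a rational section of $\so(W)$. In particular,
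\begin{equation}\label{eq:generic}
\tr(\fz\,\phi_i)=0,\qquad\text{and $u_i$ is a section of $U$ whenever $\phi_i=0$.}
\end{equation}

\emph{Step 2: the subspace $T'+H^1(\fz)$ of $\HH^1(C)$ is isotropic.}
The subspace $H^1(\fz)$ consists of the classes $(s_{ij},0)$. It is isotropic, and it is orthogonal to $T'$ by \eqref{eq:generic}.

To treat $T'$, choose a finite cover $\pi:\Sigma'\to\Sigma$ by a smooth curve on which the characteristic polynomial splits. Choose also a smooth chart $Y\to\fX$ with $Y$ smooth and irreducible. Over the function field of $\Sigma'\times Y$ there is a full $\Phi$-invariant flag in $\pi^*W$. It extends outside a subset of codimension two, and hence everywhere once $Y$ is shrunk. The eigenvalues are constant along $Y$. So after pullback and extension of the structure group to $\mathrm{GL}$, the classes in $T'$ have representatives with $s_{ij}$ upper triangular and $\phi_i$ strictly upper triangular. Their pairings vanish in $H^1(\Sigma',\pi^*K)$, and $H^1(\Sigma,K)$ injects into this space. Hence $T'$ is isotropic.

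\emph{Step 3: the count.}
A class in $T'\cap H^1(\fz)$ lifts to a cocycle $(s_{ij},0,u_i)$ with class in $T$. By \eqref{eq:generic} the $u_i$ are sections of $U$, so the class maps to zero in $H^1(U)$. The map $H^1(\fz)\to H^1(U)$ is onto, because $\fz\to U$ has torsion cokernel. Step 2 therefore gives
\[
\dim T'+h^1(U)\leq\dim\bigl(T'+H^1(\fz)\bigr)\leq\tbinom{\rk W}2(g-1)+h^0(C).
\]
On the other hand, there is an exact sequence
\[
0\to\HH^0(C_A)\to\HH^0(C)\to\Hom(A,W/A)\to\HH^1(C_A)\to\HH^1(C).
\]
By \eqref{eq:generic}, the preimage of $T$ in $\Hom(A,W/A)$ lies in $H^0(U)$. Hence
\[
\dim\ker(T\to T')\leq h^0(U)-h^0(C)+h^0(C_A).
\]
Adding the two inequalities proves the lemma.
\end{proof}

\begin{lem}\label{lem:U}
For a triple $(W,\Phi_W,A)$ coming from $\fP$, we have $\chi(U)\leq c\alpha$.
\end{lem}

\begin{proof}
Count Harder--Narasimhan slopes with multiplicity. By Lemma~\ref{lem:invariants}(b), the slopes of $A^*$ are nonnegative with sum $\alpha$, and the $c$ slopes of $X\otimes K^{-1/2}$ are nonpositive. In characteristic zero, the slopes of a tensor product are the pairwise sums of the slopes of the factors. So the positive slopes of $A^*\otimes X\otimes K^{-1/2}$ add up to at most $c\alpha$. This bounds the degree of the subsheaf $U\otimes K^{-1/2}$, and that degree is $\chi(U)$.
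\end{proof}

\subsection{The characteristic polynomial}

Put $\varepsilon=1$ if $k=1$, $\delta=0$ and $a_1\neq0$ on $\fS$. Put $\varepsilon=0$ otherwise.

\begin{lem}\label{lem:base}
We have
\[
\dim a(\fS)\leq\tbinom{2k}2(g-1)+\delta-\nu+\varepsilon .
\]
Suppose that $k\geq1$, that $\varepsilon=0$, and that equality holds. Then $a_k\neq0$, and $E+R$ is reduced unless $k=\delta=1$. If $k=\delta=1$, all multiplicities of $E+R$ are at most two.
\end{lem}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. For $1\leq i<k$ we have $\deg E_i\leq ie/k\leq2i(g-1)$, so $K^{2i}(-2E_i)$ has nonnegative degree. By Riemann--Roch and Clifford's theorem,
\begin{align*}
h^0(K^{2i}(-2E_i))&\leq\max\{(4i-1)(g-1)-2\deg E_i,\ 2i(g-1)+1-\deg E_i\}\\
&\leq(4i-1)(g-1)-\deg E_i .
\end{align*}
Once $E_1,\dots,E_{k-1}$ are fixed, Lemma~\ref{lem:invariants}(c) thus leaves at most
\[
(k-1)(2k-1)(g-1)-\nu
\]
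parameters for $a_1,\dots,a_{k-1}$. It remains to show that $(E_1,\dots,E_{k-1},a_k)$ depends on at most $(2k-1)(g-1)+\delta+\varepsilon$ parameters.

Suppose first that $a_k=0$. If $k=1$ there are no parameters. If $k\geq2$, the divisors $E_i$ with $i<k$ are supported at multiple points of $E$, and the number of these is at most $e/2\leq k(g-1)$. In both cases the inequality is strict.

Suppose now that $a_k\neq0$. Then $a_k$ determines the $E_i$ up to finitely many choices. Let $D$ be the reduced divisor underlying $E+R$. Near a general member of the family, the zeros of $a_k$ move with constant multiplicities. So every first-order variation satisfies $\dot a_k/a_k\in H^0(\cO(D))$, and the number of parameters is at most
\[
h^0(\cO(D))\leq h^0(\cO(E+R)).
\]
The divisor $E+R$ has degree $2k(g-1)+\delta$. If $\varepsilon=1$, the right side is at most $g$, as required. If $\varepsilon=0$, the degree is at least $2g-1$, and the right side equals $(2k-1)(g-1)+\delta$.

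In the latter case, suppose that equality holds. Unless $k=\delta=1$, the degree is at least $2g$, so $\cO(E+R)$ has no base points and $D=E+R$. If $k=\delta=1$, then $h^0(\cO(D))=g$. This forces $\deg D\geq2g-2=\deg(E+R)-1$.
\end{proof}

\subsection{The general point of a component}

\begin{prop}\label{prop:general}
Every irreducible component of $\fP$ has dimension $N$, and its general point has the following property.
\begin{enumerate}[(a)]
\item If $m<2n$, then $\psi$ is surjective on every fibre.
\item If $m=2n$, then the Pfaffian of $\Phi_W$ on $W$ is nonzero and has simple zeros.
\item If $m>2n$, then $\psi$ is injective on every fibre, and $\det\Phi_V$ is nonzero and has simple zeros.
\end{enumerate}
\end{prop}

\begin{proof}
Add \eqref{eq:first} and the bounds of Lemmas~\ref{lem:second}, \ref{lem:third} and~\ref{lem:base}. Using $\binom r2-\binom{2k}2=2kc+\binom c2$ and Lemma~\ref{lem:lower}, we obtain
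\begin{equation}\label{eq:sum}
\begin{aligned}
0\leq\dim\fS-N\leq{}&\varepsilon+\delta-\bigl(2kc+\tbinom c2\bigr)(g-1)\\
&-\bigl(c\alpha-\chi(U)\bigr)-(t+1)(\alpha+\ell_0).
\end{aligned}
\end{equation}
If the right side is zero, then $\dim\fS=N$ and each of the four bounds is attained.

\emph{Case 1: $c\geq1$.} Since $\delta=2k(g-1)-e$, the right side of \eqref{eq:sum} equals
\[
(\varepsilon-e)-\bigl(2k(c-1)+\tbinom c2\bigr)(g-1)-\bigl(c\alpha-\chi(U)\bigr)-(t+1)(\alpha+\ell_0).
\]
If $\varepsilon=1$, then $e=2g-2>\varepsilon$. By Lemmas~\ref{lem:invariants} and~\ref{lem:U}, all four terms are therefore nonpositive, and so all vanish. Thus
\[
c=1,\qquad \varepsilon=e=\alpha=\ell=\chi(U)=0,
\]
where we used $\ell_1\leq e$. If $k\geq1$, then $\delta=2k(g-1)\geq2$. Equality in Lemma~\ref{lem:base} then shows that $a_k\neq0$ and that $R$ is a nonzero reduced divisor.

We claim that $A=0$. Otherwise $A$ is semistable of degree zero, and $X$ is a line bundle of degree $-\delta\leq0$. Hence $\chi(U)\leq-(g-1)\rk U$, and so $U=0$. The form on $I^\perp$ is generically nondegenerate, so $\fz$ generically contains $\so(I^\perp)$. This Lie algebra must then preserve the nonzero hyperplane $A\subset I^\perp$. That is possible only if $I^\perp$ has rank two and $A$ is isotropic. Since $m\neq2$, it follows that $k\geq1$. Moreover $I^\perp$ is generically a hyperbolic plane, so the discriminants of $I^\perp$ and of $I$ are squares in $\C(\Sigma)$. All multiplicities of $R$ are then even, a contradiction.

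Thus $F=W$. Also $m=r=2n-t-1<2n$, and (a) holds.

\emph{Case 2: $c=0$.} Now $\overline F=I$, $k\geq1$, $\alpha=\delta$, $\ell_0=0$ and $U=0$. So \eqref{eq:sum} reads
\[
0\leq\dim\fS-N\leq\varepsilon-t\delta .
\]
If $a_k=0$, then $\varepsilon=0$ and the inequality in Lemma~\ref{lem:base} is strict, which is impossible. So $a_k\neq0$.

Suppose that $\delta=0$ and $2k<m$. Then $R=0$, so $W=I\oplus I^\perp$ as orthogonal Higgs bundles. Apply Lemma~\ref{lem:third}, with the zero subbundle, to each summand. This lowers our bound for the third map in \eqref{eq:chain} by $2k(m-2k)(g-1)\geq2>\varepsilon$, again a contradiction.

Hence either $2k=m$, or $\delta>0$. In both cases $\varepsilon=0$, because $m\neq2$. So $t\delta=0$, $\dim\fS=N$, and all four bounds are attained.

Suppose that $2k=m$. Then $k\geq2$ and $m=r\leq2n$, and $E$ is reduced by Lemma~\ref{lem:base}. If $m=2n$, this is (b). If $m<2n$, then $t>0$, and the second bound in Lemma~\ref{lem:second} forces $\ell_1=0$. Thus $F=W$, which is (a).

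Suppose finally that $\delta>0$. Then $t=0$, so $2k=r=2n<m$ and $F\cong V\otimes K^{-1/2}$. The quadratic form on $F$ is given by $\Phi_V$, and $\det\Phi_V=a_k$. We show that $e=0$ by forgetting the data in a different order:
\[
(V,W,\psi)\longmapsto(V,\Phi_V,F\subset I)\longmapsto(V,\Phi_V).
\]
The second of these maps has finite fibres. Indeed, $I$ differs from $F$ only at points $p\in E$, and these are zeros of $\det\Phi_V$. By Lemma~\ref{lem:base}, $R$ has multiplicity at most one at such a point, so $I$ is a maximal integral lattice there. The form on $F|_p$ has corank at most two: this is trivial for $n=1$, and for $n\geq2$ the zero of $\det\Phi_V$ at $p$ is double. After splitting off a unimodular summand of $F$, we are reduced to a binary quadratic space over $\C((z))$. Such a space has a single maximal integral lattice if it is anisotropic, and only the lattices $\langle z^jv,z^{-j}v'\rangle$ if it has a hyperbolic basis $v,v'$. Finitely many of these contain a given lattice.

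By Lemma~\ref{lem:base} and the dimension of the symplectic Hitchin fibres, the pairs $(V,\Phi_V)$ which occur form a family of dimension at most
\[
N_V+\tbinom{2n}2(g-1)+\delta=2N_V-e .
\]
Put $b=m-2n$. By Lemma~\ref{lem:so} with $S=I$, the fibres of the first map have dimension at most
\[
\tbinom b2(g-1)+(b-1)\delta=N_W-N_V-(b-1)e .
\]
Therefore $N=\dim\fS\leq N-be$, and so $e=0$. It follows that $F=I$ and $\delta=2n(g-1)\geq2$. By Lemma~\ref{lem:base}, the divisor $R$ of $\det\Phi_V$ is reduced. This is (c).
\end{proof}

\section{The Gaiotto locus and the theta divisor}\label{sec:main}

\subsection{Irreducibility of the stack of pairs}

\begin{lem}\label{lem:nonempty}
Some stable $G$-bundle of type $d$ carries a nonzero spinor.
\end{lem}

\begin{proof}
An orthogonal direct sum of pairwise nonisomorphic stable vector bundles is stable as a symplectic or orthogonal bundle, since its subbundles of degree zero are sums of summands.

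We first choose a stable $W$ of type $d$ having a line bundle $L$ as an orthogonal summand. For $m=1$ take $W=\cO$. For $m=3$ take $L_1\oplus L_2\oplus L_1L_2$, where $L_1,L_2$ are distinct line bundles of order two with Weil pairing $d$. For $m\geq4$ take $\cO\oplus W'$, where $W'$ is a flat bundle of type $d$ whose monodromy is dense in the compact group $\SO(m-1)$.

A general extension $V_0$ of $K^{1/2}$ by $K^{-1/2}$ is stable. Indeed, the nonstable extension classes lie in a secant variety of dimension at most $2g-3$ in $\mathbb P^{3g-4}$ \cite{LN}. Let $V$ be a sum of $n$ pairwise nonisomorphic stable $\SL_2(\C)$-bundles, one of which is $V_0\otimes L$. Since $L^2\cong\cO$, the bundle $V\otimes W\otimes K^{1/2}$ contains $V_0\otimes K^{1/2}$, which has a nonzero section.
\end{proof}

\begin{prop}\label{prop:irreducible}
The stack $\fP$ is irreducible of dimension $N$. It dominates the stack of $\SO_m(\C)$-Higgs bundles of type $d$ if $m\leq2n+1$, and the stack of $\Sp_{2n}(\C)$-Higgs bundles if $m\geq2n+1$.
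\end{prop}

\begin{proof}
The stack is nonempty by Lemma~\ref{lem:nonempty}. Let $\fP^\circ$ be the open substack defined by the relevant condition of Proposition~\ref{prop:general}. It is dense and of pure dimension $N$.

For $m\leq2n+1$, consider the map $(V,W,\psi)\mapsto(W,\Phi_W)$ on $\fP^\circ$. Its nonempty fibres are irreducible of dimension $N_V-N_W$, for the following reasons.
\begin{itemize}
\item If $m<2n$, they are open in $\fR_{\Sp}(W\otimes K^{-1/2})$, and Lemma~\ref{lem:sp} applies.
\item If $m=2n$, then $(V,\psi)$ is determined by $F\subset W$. As in the proof of Lemma~\ref{lem:second}, the choices of $F$ form an open subset of $(\mathbb P^1)^e$, where $e=2n(g-1)=N_V-N_W$.
\item If $m=2n+1$, then $N_V=N_W$, and $(V,\psi)$ is determined by $\Phi_W$ because $F=I$.
\end{itemize}
The target is irreducible of dimension $2N_W=N-(N_V-N_W)$. So every component of $\fP^\circ$ dominates the target and contains the general fibre. Hence there is only one component.

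For $m\geq2n+1$, consider the map $(V,W,\psi)\mapsto(V,\Phi_V)$ on $\fP^\circ$. Its fibres are open in the part of $\fR_{\SO}(V\otimes K^{-1/2})$ where $w_2=d$. By Lemma~\ref{lem:so}, the nonempty ones have dimension $N_W-N_V$, so the map is dominant. For $m\geq2n+2$ they are also irreducible, because $\det\Phi_V$ has $4n(g-1)>0$ simple zeros. We conclude as before.
\end{proof}

\subsection{Identification of the Gaiotto locus}

Let $\Theta_1\subset\Theta$ be the open set of stable bundles which have only central automorphisms and whose space of spinors is a line $\C\psi$ with $\mu(\psi)\neq0$. These are smooth points of $\cU^d(G)$.

\begin{thm}\label{thm:main}
Let $G=\Sp_{2n}(\C)\times\SO_m(\C)$, where $n,m\geq1$ and $m\neq2$, and let $\V=\C^{2n}\otimes\C^m$. For every $d\in\pi_1(G)$ the following hold.
\begin{enumerate}[(i)]
\item The locus $\Theta\subset\cU^d(G)$ is an irreducible divisor, and $\Theta_1$ is a smooth dense open subset of it.
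\item The Gaiotto locus is
\[
\cG^d=\overline{N^*_{\Theta_1/\cU^d(G)}}\subset\cM^d(G).
\]
In particular it is irreducible and Lagrangian. It contains every semistable Higgs bundle $(P,\mu(\psi))$ with $\psi\neq0$.
\item The projection $\cG^d\to\cM^d(\SO_m(\C))$ is proper and surjective if $m\leq2n+1$. The projection $\cG^d\to\cM(\Sp_{2n}(\C))$ is proper and surjective if $m\geq2n+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:nonempty} and Proposition~\ref{prop:irreducible}, the pairs with $P$ stable form a dense open substack of $\fP$, and so do those with $P$ semistable. The latter map onto the stack of semistable bundles with a nonzero spinor. That stack is therefore irreducible, and so is its image $\Theta$.

The fibres of this map are the punctured spaces of spinors. If their generic dimension is $h\geq1$, the image has dimension $N-h$. By Lemma~\ref{lem:lower} it has dimension at least $N-1$. So $h=1$ and $\Theta$ is a divisor.

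A stable bundle with a noncentral automorphism reduces to the centralizer of a noncentral element of finite order. Such a subgroup has codimension at least two in $G$, so these bundles form a locus of codimension at least two. Finally, $\mu(\psi)\neq0$ at the general point of $\fP$. For $m=1$ this holds because $\Phi_V$ is a nonzero multiple of $\psi\otimes\psi$. For $m\geq3$ the proof of Proposition~\ref{prop:general} gives $k\geq1$. Hence $\Theta_1$ is dense in $\Theta$, and it is smooth by Lemma~\ref{lem:lower}.

(ii) By Lemma~\ref{lem:lower}, the conormal line of $\Theta_1$ at $P$ is $\C\mu(\psi)$. Thus the pairs lying over $\Theta_1$ map onto the complement of the zero section in the conormal bundle. They form a dense open substack of $\fP$, and their Higgs bundles are stable. So the closure of the conormal bundle, the locus $\cG^d$, and the closure of the image of $\fP$ all coincide.

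(iii) By \eqref{eq:charpoly}, on $\cG^d$ the characteristic polynomial of either Higgs field determines that of the other. Both projections are therefore proper, by properness of the Hitchin map. In the stated ranges they are dominant by Proposition~\ref{prop:irreducible}, and hence surjective.
\end{proof}

\begin{rmk}
For $m=1$, equation \eqref{eq:charpoly} places $\cG^d$ in the nilpotent cone, and (ii) shows that it is an irreducible component of the cone. This is the component which \cite{Bra} identifies with the Bia\l ynicki--Birula closure attached to $\cU(\Sp_{2n-2}(\C))$. For $m=2n+1$, the locus $\cG^d$ is the closure of the graph of the rational map from odd orthogonal to symplectic Higgs bundles described in \cite[Section 4]{HitG2}. For $(n,m)=(1,4)$ the representation is the triple tensor product of $\SL_2(\C)^3$, considered over smooth spectral curves in \cite{Hit}.
\end{rmk}

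\section{A Gaiotto locus which is not Lagrangian}\label{sec:counter}

Now let $G=\SO_3(\C)$, and let $\W$ be the space of traceless symmetric $3\times3$ matrices. Identify $\V=\W\oplus\W^*$ with $\W\oplus\W$ by the trace form. Up to a nonzero constant, the moment map is
\[
\mu(s,s')=[s,s'].
\]
For a $G$-bundle $P$ put $H_P=H^0(P(\W)\otimes K^{1/2})$. The Higgs fields on $P$ which come from spinors are the images of the decomposable vectors under the commutator map
\[
\mu_P:\Lambda^2H_P\to H^0(\Ad P\otimes K).
\]

We use two facts about an oriented orthogonal bundle $W$. The parity of $h^0(W\otimes K^{1/2})$ is constant in families \cite{Mum}, and by \cite{Ser} it is given by
\begin{equation}\label{eq:parity}
h^0(W\otimes K^{1/2})\equiv\rk W\cdot h^0(K^{1/2})+w_2(W)\pmod2 .
\end{equation}

\subsection{A tetrahedral bundle}

Let $f$ be a cubic polynomial such that $f$ and $f+1$ have simple roots, and let $\Sigma$ be the genus two curve
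\[
y^2=f(x)(f(x)+1).
\]
Let $p_1,p_2,p_3$ be the Weierstrass points over the roots of $f$. Let $p_\pm$ be the two points at infinity, where $y/f=\pm1$, so that $K=\cO(p_++p_-)$. Take
\[
K^{1/2}=\cO(p_1+p_2-p_3).
\]
Then $h^0(K^{1/2})=0$ and $K^{3/2}=\cO(p_1+p_2+p_3)$. The identity $(y/f-1)(y/f+1)=1/f$ shows that $y/f-1$ has divisor $3p_+-p_1-p_2-p_3$. Hence $\zeta=\cO(p_+)\otimes K^{-1/2}$ has order three, and
\[
\zeta^{\pm1}\otimes K^{1/2}=\cO(p_\pm).
\]

The mapping class group is transitive on the nonzero elements of $H^1(\Sigma,\mathbb Z/3)$. So we can choose standard generators $x_1,y_1,x_2,y_2$ of $\pi_1(\Sigma)$ such that the unitary character of $\zeta$ is nontrivial only on $x_1$. Send these generators, in order, to
\[
\text{a cyclic permutation matrix},\qquad 1,\qquad\diag(1,-1,-1),\qquad\diag(-1,1,-1).
\]
This defines a surjection from $\pi_1(\Sigma)$ onto the tetrahedral subgroup of $\SO(3)$. Let $P_0$ be the resulting flat bundle, and let $W_0$ be the associated vector bundle of rank three.

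The representation is irreducible, so $W_0$ is stable. Thus $P_0$ is stable and has no nontrivial automorphisms. The lifts of the last two matrices to $\mathrm{SU}(2)$ anticommute, so $d=w_2(W_0)$ is nonzero. In particular, $P_0$ is a smooth point of the threefold $\cU^d(G)$.

\begin{lem}\label{lem:P0}
The space $H_{P_0}$ has dimension three. The kernel of $\mu_{P_0}$ is spanned by a single vector $s_+\wedge s_-$. At every point of $\Sigma$, at least one of $s_+,s_-$ has three distinct eigenvalues.
\end{lem}

\begin{proof}
Separating diagonal from off-diagonal matrices gives
\[
P_0(\W)=\zeta\oplus\zeta^{-1}\oplus W_0 .
\]
The two line bundles are spanned by the matrices $\diag(1,\eta,\eta^2)$, where $\eta$ runs over the primitive cube roots of unity. They contribute sections $s_\pm$ which vanish only at $p_\pm$ and have distinct eigenvalues elsewhere. Since $p_+\neq p_-$, the last assertion follows.

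The bundle $W_0\otimes K^{1/2}$ is stable of slope one, so none of its nonzero sections has a zero. Three independent sections would therefore trivialize it, which is impossible. Thus $h^0(W_0\otimes K^{1/2})\leq2$, and \eqref{eq:parity} shows that this number is one. Let $s_0$ be a generator. Then $s_+,s_-,s_0$ is a basis of $H_{P_0}$.

Clearly $[s_+,s_-]=0$. Any nonzero combination $s$ of $s_+$ and $s_-$ has distinct eigenvalues at $p_+$ or at $p_-$, and hence at a general point. Since $s_0$ is off-diagonal, it follows that $[s,s_0]\neq0$. So the kernel is as stated.
\end{proof}

\begin{lem}\label{lem:isolated}
We have $\dim H_P=1$ for all $P\neq P_0$ in a Zariski neighbourhood of $P_0$ in $\cU^d(G)$.
\end{lem}

\begin{proof}
By semicontinuity and parity, $\dim H_P$ is $1$ or $3$ near $P_0$. If the lemma fails, there is a nonconstant holomorphic disc $u\mapsto P_u$ through $P_0$ along which the dimension is three. The spaces $H_{P_u}$ then form a vector bundle over the disc.

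Let $\xi_u\in H^1(\Ad P_u)$ be the tangent vector of the disc. It is nonzero for small $u\neq0$. Every $s\in H_{P_u}$ extends along the disc, so $[\xi_u,s]=0$ in $H^1(P_u(\W)\otimes K^{1/2})$. Pairing with $s'\in H_{P_u}$ gives $\langle\xi_u,[s,s']\rangle=0$. Hence $\mu_{P_u}$ is not surjective. Its source and target both have dimension three, so it has a kernel. Every vector in $\Lambda^2\C^3$ is decomposable, so $H_{P_u}$ contains a plane of commuting sections.

Choose a sequence of nonzero $u_j\to0$ along which these planes converge. By Lemma~\ref{lem:P0}, the limit is $\langle s_+,s_-\rangle$. So there are commuting sections $s^{(j)}_\pm\in H_{P_{u_j}}$ converging to $s_\pm$. The discriminants of $s_+$ and $s_-$ have no common zero on the compact curve $\Sigma$, and the same then holds for $s_\pm^{(j)}$ when $j$ is large.

A symmetric endomorphism with distinct eigenvalues has three mutually orthogonal nonisotropic eigenlines. They are also eigenlines of every endomorphism which commutes with it. The common eigenlines of $s_\pm^{(j)}$ therefore reduce the structure group of $P_{u_j}$, over all of $\Sigma$, to the finite group of signed permutation matrices in $\SO_3(\C)$. Only finitely many bundles admit such a reduction. This contradicts the fact that $P_{u_j}\to P_0$ with $P_{u_j}\neq P_0$.
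\end{proof}

\subsection{The two-dimensional component}

\begin{thm}\label{thm:counter}
For the curve, theta characteristic and representation above, and for $d\neq0$, the Gaiotto locus $\cG^d$ has an irreducible component of dimension two. Since $\cM^d(\SO_3(\C))$ has dimension six, $\cG^d$ is not Lagrangian.
\end{thm}

\begin{proof}
Let $\cU'$ be a neighbourhood of $P_0$ as in Lemma~\ref{lem:isolated}, consisting of stable bundles without nontrivial automorphisms. Then $T^*\cU'$ is open in $\cM^d(G)$ and consists of stable Higgs bundles.

For $P\neq P_0$ in $\cU'$, there are nonzero spinors, and all of them give the zero Higgs field because $\Lambda^2H_P=0$. Over $P_0$, the Higgs fields given by spinors fill the image $\Pi$ of $\mu_{P_0}$, which is a plane by Lemma~\ref{lem:P0}. The union of the zero section and $\Pi$ is closed in $T^*\cU'$, so
\[
\cG^d\cap T^*\cU'=\cU'\cup\Pi .
\]
The closure of $\Pi$ is thus an irreducible component of $\cG^d$ of dimension two.
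\end{proof}

\end{document}
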